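\documentclass[prd,a4paper]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\xb}{\bar x}
\newcommand{\yb}{\bar y}
\newcommand{\nb}{\bar n}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{OZI violation and glueball production in $\chi_{c0,2}\to SS$ from leading-twist QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The decay $\chi_{c0}\to f_0(1370)f_0(1710)$ has been read as evidence for a large doubly OZI-violating amplitude, on the basis of fits that assume the glueball couplings. We calculate these quantities from the colour-singlet, leading-twist amplitude at lowest order in $\alpha_s$. At lowest conformal spin the amplitude is a quadratic form, with closed-form coefficients, in the quark and gluon energy-momentum matrix elements of the scalars. The relative strength $r$ of the doubly violating term in $\chi_{c0}$ decay then cannot exceed $0.28$, against fitted values $|r|=0.9$--$2.1$. The glueball-pair amplitude has the sign opposite to the one assumed, and we prove this also for arbitrary distribution amplitudes of fixed sign. With this sign, glueball-$q\bar q$ mixing produces the observed channel at small $r$. We give a sharp bound on that channel valid for every mixing matrix. A leading-order estimate favours only one of the four matrices fitted previously.
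\end{abstract}

\maketitle

\section{Introduction}

The hadronic decays of $\chi_{c0,2}$ proceed through gluons, so their flavour pattern is sensitive to the gluon content of the final mesons. In $\chi_{c0}\to\pi^+\pi^-K^+K^-$ the BES Collaboration found a prominent $f_0(1370)f_0(1710)$ signal, and set only upper limits on the other pairs formed from $f_0(1370)$, $f_0(1500)$ and $f_0(1710)$~\cite{bes}. Under exact nonet symmetry two different isoscalars would not be produced together.

Zhao~\cite{z05,z08} described the decays into vector, pseudoscalar and scalar pairs ($VV$, $PP$, $SS$) by a singly OZI disconnected amplitude, a doubly disconnected (DOZI) amplitude of relative strength $r$, and a glueball coupling $t$. The $VV$ and $PP$ data gave $|r|\lesssim0.2$. For $SS$, four trial mixing matrices and the assumption $t=1$ gave $r=1.31$, $0.90$, $1.93$ and $-2.07$. The main conclusion of Ref.~\cite{z08} was that scalar pairs require a large DOZI amplitude. Later work has refined the $PP$ and $VV$ channels~\cite{thomas,bes3,su3,km} and proposed flavour tests for the scalars~\cite{ochs}. As far as we know, the $SS$ parameters have never been calculated.

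The perturbative amplitude for two $q\bar q$ pairs is well known~\cite{dm,bks}. Hard amplitudes with two-gluon states go back to Baier and Grozin~\cite{bg}, and were applied to $\chi_c\to\eta^{(\prime)}\eta^{(\prime)}$ in Ref.~\cite{hkrs}, which stressed quark-gluon interference. OZI violation generated by evolution was discussed for $\eta$ and $\eta'$ in Ref.~\cite{kp}. The role of the energy-momentum tensor in $C$-even distribution amplitudes is known from two-photon reactions and radiative $\Upsilon$ decays~\cite{dgp,fll}. We have not been able to compare our scalar kernels with Ref.~\cite{bg}, so we derive them in full and claim no priority for the kernels themselves.

In this work we use the kernels to calculate the parameters of the $SS$ scheme. The new results are the formulas (\ref{param}), the bounds (\ref{rbound}), (\ref{sign}) and (\ref{Xbound}), and the heavy-quark limit (\ref{rank1}). They are exact statements about the leading-order amplitude. Their comparison with charmonium data is an estimate, for reasons given in Section III\,C.

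Section II derives the amplitude. Section III treats the individual channels and the data, and Section IV is a summary.

\section{Factorization for $\chi_{c0,2}\to SS$}

\subsection{Ingredients}

i) We work in the SU(3) limit and measure amplitudes in units of that for $K_0^{*0}\bar K_0^{*0}$. In the basis (octet, singlet, glueball) the scheme of Ref.~\cite{z08} reads
\be\label{M}
M=\begin{pmatrix}1&0&0\\0&1+3r&\sqrt3\,t\\0&\sqrt3\,t&t_G\end{pmatrix},\qquad A=UMU^T .
\ee
Here $U$ is the orthogonal mixing matrix and $A_{ij}$ is the amplitude for $f_0^if_0^j$, with $i=1,2,3$ labelling $f_0(1710)$, $f_0(1500)$, $f_0(1370)$. Ref.~\cite{z08} assumes $t_G=t^2$ and $t=1$. We assume neither.

ii) We keep the colour-singlet $c\bar c$ state, the lowest order in $\alpha_s$ and in the heavy-quark velocity, and leading twist. We set $m_c=1$ and drop the common factor $g_s^4$. The mesons have momenta $p_{1,2}=(1,0,0,\pm1)$, and their partons carry fractions $x$, $\xb=1-x$ and $y$, $\yb=1-y$. Define
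\be
u=2x-1,\quad v=2y-1,\quad \delta=x-y,\quad D=x\yb+y\xb=\tfrac12(1-uv),\quad Q=x\xb y\yb=\tfrac14(D^2-\delta^2).
\ee
Brackets $\av{\cdots}$ denote integration over $0\le x,y\le1$.

iii) For $N$ colours, the leading-twist projections onto a scalar of momentum $p$ are
\begin{align}
\langle S|\bar q_{f\beta}(z_1)q_{f\alpha}(z_2)|0\rangle&=\frac{\slashed p_{\alpha\beta}}{2N}\int_0^1\!dx\,x\xb\,\psi_f(u)\,e^{ip\cdot(xz_1+\xb z_2)},\nonumber\\
\langle S|{\cal A}^a_i(z_1){\cal A}^b_j(z_2)|0\rangle&=-\frac{\delta^{ab}\delta_{ij}}{2(N^2-1)}\int_0^1\!dx\,x\xb\,\psi_g(u)\,e^{ip\cdot(xz_1+\xb z_2)} .\label{da}
\end{align}
A unit colour matrix is understood in the first line, and $i,j$ are transverse. The functions $\psi_f$ are odd and $\psi_g$ is even. We write $\psi_q=\sum_f\psi_f$ and use primes for the second meson. By Eq.~(\ref{da}), the coefficients of $p^\mu p^\nu$ in the quark and gluon parts of $\langle S|T^{\mu\nu}|0\rangle$ are
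\be
F_f=\av{x\xb u\psi_f},\qquad F_g=\av{x^2\xb^2\psi_g}.
\ee
The term of lowest conformal spin is $\psi_f=30F_fu$, $\psi_g=30F_g$.

iv) Let $\mathbf q$ be the relative momentum of the heavy pair and $\mathbf S$ its unit spin vector. To first order in $\mathbf q$, the projector~\cite{kks} for $J=0,2$ is $\Pi=(1+\gamma_0)\slashed S-\mathbf q\cdot\mathbf S$. By axial symmetry only two cases are needed: $\mathbf q=q\mathbf S$ along the decay axis ($L$) or transverse to it ($T$). A chain $\Gamma$ on the heavy line contributes the coefficient of $q$ in $\frac14{\rm tr}\,\Pi\Gamma$. Up to a normalization depending only on $J$, any kernel $K$ enters as
\be
K_0=K_L+2K_T,\qquad K_2=K_L-K_T .
\ee
Colour traces are given in units of $NC_F$. We put $n=\slashed p_1$ and $\nb=\slashed p_2$.

\subsection{Terms with light quarks}

Attach to the heavy line two transverse gluons of momenta $k=xp_1+yp_2$ and $\bar k=\xb p_1+\yb p_2$, and sum over a common polarization $e$. The internal quark has momentum $l$ with $l^2-1=-2(D-\delta q_z)$, and
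\be
\sum_e\frac{\slashed e(\slashed l+1)\slashed e}{l^2-1}=\frac{1-\slashed l_\parallel}{D-\delta q_z}.
\ee
The trace of the numerator is $-\delta$ for $L$ and $-q$ for $T$. Adding the crossed diagram gives
\be\label{K}
K_L(x,y)=-\frac{2\delta^2}{D^2},\qquad K_T(x,y)=-\frac2D ,
\ee
which reproduces the known kernel~\cite{dm,bks}.

For two $q\bar q$ mesons, Eq.~(\ref{da}) turns the product of the two light-quark currents into $N^{-2}Q\,\psi_f\psi_f'\,\delta^{ab}\sum_ee^\mu e^\nu$. This includes the minus sign of the fermion trace and the one from $\psi_f'(-v)=-\psi'_f(v)$. The gluon propagators supply $1/(16Q)$, so the amplitude is $\sum_f\av{\psi_f\psi_f'K}/(16N^2)$.

Now let the first meson be $q\bar q$ and the second $gg$. By colour, one real gluon must attach to each quark line. A gluon $(yp_2,e',b)$ attached to the light quark and antiquark produces the transverse current
\be
\frac{T^be'}{2N}\Big\langle x\xb\psi_q\Big(\frac1\xb-\frac1x\Big)\Big\rangle=\frac{T^be'}{2N}\av{u\psi_q}.
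\ee
The propagator is $-1/(4y)$ and the heavy line gives $K(1,y)$. The amplitude is therefore $\av{u\psi_q}\av{\psi_g'\yb K(1,y)}/[16N(N^2-1)]$. Since $\yb K_L(1,y)=-2\yb$, $\yb K_T(1,y)=-2$ and $\psi_g'$ is even,
\be
\av{\psi_g'\,\yb K_J(1,y)}=h_J\av{\psi_g'},\qquad h_0=-5,\quad h_2=1 .
\ee

\subsection{The four-gluon term}

The gluons of the first meson have polarization $e$ and colour $a$, and those of the second have $e'$ and $b$. All four labels are summed. Write $\slashed e\slashed e'=-\kappa+\tau\omega$, where $\omega=\gamma^1\gamma^2$ and $\omega^2=-1$. Then $\sum\kappa^2=\sum\tau^2=2$ and $\sum\kappa\tau=0$.

The purely gluonic subdiagrams follow from the classical field equations, as in Ref.~\cite{bgiele}. No field depends on the transverse coordinates. In Lorenz gauge, with covariant derivative $\partial+i{\cal A}$ and $\nu=0,3$, the orders we need are
\be
\Box{\cal A}^\nu=i[{\cal A}_j,\partial^\nu{\cal A}^j],\qquad
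\Box{\cal A}^i=-2i[{\cal A}_\nu,\partial^\nu{\cal A}^i]+[{\cal A}_j,[{\cal A}^j,{\cal A}^i]] .
\ee
Two gluons of the same meson give no field, because $[T^a,T^a]=0$. The pair $(x,y)$ and the triple $(x,\xb,y)$ give
\be\label{fields}
\slashed{\cal A}_{(2)}=\frac\kappa4[T^a,T^b]\Big(\frac ny-\frac\nb x\Big),\qquad
{\cal A}_{(3)}=-\frac{NT^be'}{4y}\Big(\frac\xb x+\frac x\xb-2\Big)=-\frac{NT^be'u^2}{4yx\xb}.
\ee
The term $-2$ comes from the quartic vertex. A single gluon cannot couple to the colour-singlet $c\bar c$ pair, so no higher field is needed.

By the Dirac equation, a gluon $xp_1$ next to the external quark contributes, with its propagator, the factor
\be\label{R}
\tfrac12(1+q_z)\,n\slashed e+\mathbf q\cdot\mathbf e/x .
\ee
Next to the antiquark, $q_z$ changes sign. For a gluon of the second meson, replace $n,e,x$ by $\nb,e',y$ and change the sign of $q_z$ once more.

Let $H=1/(x\xb)+1/(y\yb)$, and let $\Sigma$ denote the sum of the four terms obtained by $x\leftrightarrow\xb$ and $y\leftrightarrow\yb$. The diagrams fall into four classes.

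(a) {\it Both gluons of one meson are emitted first.} The colour factor is $C_F$. If this is the first meson, Eq.~(\ref{R}) gives
\be
\Gamma=\Big[\frac{\slashed q_\perp}{y\yb}-2(1+q_z)\nb\Big]\,\frac{1+\frac12(\nb-n)+\slashed q}{-2(1-q_z)}\,\Big[\frac{\slashed q_\perp}{x\xb}+2(1+q_z)n\Big].
\ee
This yields $8$ for $L$ and $2H$ for $T$. With the mirror ordering, the class contributes $16C_F$ and $4C_FH$.

(b) {\it The pair $(x,y)$ is on the quark side and $(\xb,\yb)$ on the antiquark side.} Each pair is emitted in either order or through ${\cal A}_{(2)}$. Decompose its colour into $\frac12\{T^a,T^b\}$ and $\frac12[T^a,T^b]$. These parts do not interfere, and their colour factors are $C_F-N/4$ and $-N/4$. By Eqs.~(\ref{fields}) and (\ref{R}), the quark-side vertex has the form
\be
\kappa V+\tau\omega V'+d_1(\mathbf q\cdot\mathbf e)\slashed e'+d_2(\mathbf q\cdot\mathbf e')\slashed e .
\ee
The antiquark-side vertex has the same form with $W,W',\bar d_1,\bar d_2$. The entries are in Table~\ref{t1}, in the notation $(V_+,V_-)=\frac12(V_+n+V_-\nb)$.

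For $L$, the trace of the numerator is ${\cal N}(W,V)-{\cal N}(W',V')$, where
\be
{\cal N}(W,V)=(q-u)W_-V_-+(q+v)W_+V_++(1-q)W_-V_+-(1+q)W_+V_- .
\ee
To first order in $q$ this equals $4\delta-4q$ for the symmetric part, and $-4\delta-D\delta/Q+q(12+\delta^2/Q)$ for the antisymmetric part. Dividing by $-2(D-\delta q)$ gives the coefficients $2/D-2\delta^2/D^2$ and $-6/D+2\delta^2/D^2$.

For $T$, the coefficient of $q$ in the trace of the numerator is
\be
4W'\!\cdot V'+[(d_1+d_2)W+(d_2-d_1)W']\cdot k-[(\bar d_1+\bar d_2)V+(\bar d_1-\bar d_2)V']\cdot\bar k .
\ee
Here $W\cdot V=\frac12(W_+V_-+W_-V_+)$, $k=(2x,2y)$ and $\bar k=(2\xb,2\yb)$. The expression equals $-4-2DH$ for the symmetric part and $-4+2DH-2\delta^2/Q$ for the antisymmetric part. The denominator is $-2D$. The class therefore contributes
\be
L:\ \Sigma\Big[C_F\Big(\frac2D-\frac{2\delta^2}{D^2}\Big)+\frac ND\Big],\qquad
T:\ \Sigma\Big[C_F\Big(\frac2D+H\Big)-\frac ND-\frac{N\delta^2}{4QD}\Big].
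\ee

(c) {\it The field ${\cal A}_{(2)}$ sits between the other two gluons.} For $L$ this vanishes, because $n^2=\nb^2=0$. For $T$, with $\xb$ on the quark side, the colour factor is $-N/2$ and the trace is $1/(4\xb y)+1/(4x\yb)=D/(4Q)$. The opposite order reverses both signs. The total is $-\Sigma\,ND/(4Q)$.

(d) {\it The field ${\cal A}_{(3)}$ and one real gluon attach to the heavy line.} There are four terms of the type $-Nu^2K(1,y)/(4yx\xb)$. They sum to $N(u^2+v^2)/(2Q)$ for $L$, and to twice this for $T$.

Gauge invariance checks the relative signs. Shift the coefficient of $\kappa[T^a,T^b]$ in $\slashed{\cal A}_{(2)}$ by $\xi\slashed k$ for one pair, and restore the $\partial\cdot{\cal A}$ term in the equation for ${\cal A}_{(3)}$. For $L$ each class is unchanged. For $T$ the classes (b), (c), (d) change by $N\xi(1/\xb-1/\yb)$ times $-1$, $-1$, $+2$, and the changes cancel.

We add the four classes, multiply by the factor $Q$ from Eq.~(\ref{da}), and use $\delta^2=D^2-4Q$ and $\Sigma D=2$. The result is
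\begin{align}
G_L&=16C_FQ+Q\,\Sigma\Big[\frac{2C_F+N}{D}-\frac{2C_F\delta^2}{D^2}\Big]+\frac N2(u^2+v^2),\nonumber\\
G_T&=8C_F(x\xb+y\yb)+2C_FQ\,\Sigma\frac1D+N(u^2+v^2-1).\label{G}
\end{align}

\subsection{The complete amplitude}

Including a factor $1/2$ for each pair of identical gluons, we obtain
\be\label{amp}
16{\cal M}_J=\frac{\sum_f\av{\psi_f\psi_f'K_J}}{N^2}
+h_J\frac{\av{u\psi_q}\av{\psi_g'}+\av{\psi_g}\av{v\psi_q'}}{N(N^2-1)}
+\frac{\av{\psi_g\psi_g'G_J}}{(N^2-1)^2}.
\ee
The kernel $K_J$ is integrable and $G_J$ is bounded, so there is no endpoint divergence for bounded $\psi$.

For the lowest conformal spin, expand $1/D$ in powers of $uv$. With $j$ running over positive odd integers,
\begin{align}
\Big\langle\frac{uv}{2D}\Big\rangle&=\sum_{j\ge3}\frac1{j^2}=\frac{\pi^2}8-1,&
\Big\langle\frac{uvQ}{D^2}\Big\rangle&=\sum_j\frac{j-1}{j^2(j+2)^2}=\frac{10-\pi^2}8,\nonumber\\
\Big\langle\frac QD\Big\rangle&=\sum_j\frac1{2j^2(j+2)^2}=\frac{\pi^2-8}{32},&
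\Big\langle\frac{Q^2}{D^2}\Big\rangle&=\sum_j\frac1{j(j+2)^2(j+4)^2}=\frac{17}{72}-\frac{3\pi^2}{128}.
\end{align}
It follows that $\av{uvK_0}=18-2\pi^2$, $\av{uvK_2}=6-\pi^2/2$, and
\be
\av{G_L}=C_F\Big(\frac{52}9-\frac{\pi^2}2\Big)+N\Big(\frac{\pi^2}8-\frac23\Big),\qquad
\av{G_T}=C_F\Big(\frac23+\frac{\pi^2}4\Big)-\frac N3 .
\ee
For $N=3$, and with $F_q=\sum_fF_f$, Eq.~(\ref{amp}) becomes
\be\label{form}
{\cal M}_J\propto\sum_fF_fF_f'+b_J(F_qF_g'+F_gF_q')+c_JF_gF_g' ,
\ee
where $b_J=h_J/(8\av{uvK_J})$ and $c_J=9\av{G_J}/(64\av{uvK_J})$. Explicitly,
\begin{align}
b_0&=\frac5{16(\pi^2-9)}=0.35936,& c_0&=-\frac{1184+81\pi^2}{3072(\pi^2-9)}=-0.74246,\nonumber\\
b_2&=\frac1{4(12-\pi^2)}=0.11735,& c_2&=\frac{1256-135\pi^2}{768(12-\pi^2)}=-0.04669 .\label{bc}
\end{align}
No mixing model has entered so far.

\section{Flavour pattern of the decays}

\subsection{$\chi_{c0,2}\to VV$ and $PP$}

At this order there is no hard DOZI kernel. Such a term can arise only from mixing with gluons under evolution~\cite{erbl}. A neutral vector meson is $C$-odd and has no colour-singlet two-gluon component, so $r=0$ in $VV$. For a pseudoscalar, the operator of lowest conformal spin is the axial current. It has no gluonic partner and no one-loop anomalous dimension, so $r=0$ in $PP$ up to higher Gegenbauer terms~\cite{hkrs,kp}. The fitted values $|r|\lesssim0.2$~\cite{z08,bes3} indicate the size of what is neglected in these channels.

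For a scalar the lowest operator is the energy-momentum tensor, whose quark and gluon parts do mix.

\subsection{$\chi_{c0,2}\to SS$}

To define the basis of Eq.~(\ref{M}), let its states be pure at a scale $\mu_0$. A $q\bar q$ state has $F_f=F_0$ for its own flavour, and the glueball has $F_g=\rho F_0$. All other constants vanish at $\mu_0$, and $\rho$ is real.

Evolve to the hard scale $\mu\ge\mu_0$ with three flavours, and put
\be
\ell=[\alpha_s(\mu)/\alpha_s(\mu_0)]^{32/81},\qquad\lambda=\ell^{25/16},\qquad w=1-\lambda .
\ee
At one loop~\cite{gw}, non-singlet constants are multiplied by $\ell$, the sum $F_q+F_g$ is constant, and $16F_q-9F_g$ is multiplied by $\lambda$. The pair $(F_q,F_g)$ therefore becomes $F_0X$ for a $q\bar q$ state and $\rho F_0Y$ for the glueball, with
\be
X=\big(1-\tfrac{16}{25}w,\ \tfrac{16}{25}w\big),\qquad Y=\big(\tfrac9{25}w,\ 1-\tfrac9{25}w\big).
\ee
The singlet part of Eq.~(\ref{form}) is $\Phi(X,Y)=\frac13X_qY_q+b_J(X_qY_g+X_gY_q)+c_JX_gY_g$, and the non-singlet amplitude is $\ell^2F_0^2$. Comparison with Eq.~(\ref{M}) gives
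\be\label{param}
r=\frac{\Phi(X,X)}{\ell^2}-\frac13,\qquad t=\rho\,\frac{\Phi(X,Y)}{\ell^2},\qquad t_G=\rho^2\,\frac{\Phi(Y,Y)}{\ell^2}.
\ee
Values are listed in Table~\ref{t2}. For $\chi_{c0}$ there are three consequences.

i) {\it The DOZI strength is bounded.} For $J=0$,
\be
r+\tfrac13=(-0.09532+0.89062\lambda-0.46197\lambda^2)\,\lambda^{-32/25}.
\ee
Its derivative has the sign of $0.12201-0.24937\lambda-0.33262\lambda^2$. The only positive root is $\lambda=0.3374$, which is a maximum with $r=0.2797$. Also $r=0$ at $\ell=1$ and $r=0.04$ at $\ell=0.31$. Hence
\be\label{rbound}
r<0.28\quad\text{for all }\ell,\qquad 0\le r<0.28\quad\text{for }0.31\le\ell\le1 .
\ee
The second range covers a decrease of $\alpha_s$ by any factor up to 19. All four fitted values of Ref.~\cite{z08} lie outside it.

ii) {\it The glueball-pair amplitude is negative.} The function $\Phi(Y,Y)=-0.74246+0.79331w-0.14617w^2$ increases on $0\le w\le1$ and ends at $-0.095$. So for $\rho\neq0$ we have $t_G<0$ at every scale, and the relation $t_G=t^2$ never holds.

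iii) {\it This sign does not depend on the conformal truncation.} Consider states that are pure at the hard scale. Suppose only that $u\psi_f(u)$ and $\psi_g(u)$ are bounded and do not change sign. Then
\be\label{sign}
t_G\le-\tfrac{82}{75}\,t^2<0 .
\ee
To prove this, note that only the part of $K_0$ odd in $uv$ contributes. For $u,v>0$ it satisfies
\be
K_0^{\rm odd}=-\frac{4uv}{1-u^2v^2}\Big[2-\frac{(1-u^2)(1-v^2)}{1-u^2v^2}\Big]\le-4uv ,
\ee
so $\av{\psi_f\psi_fK_0}\le-4\av{u\psi_f}^2$. For the gluons, $\Sigma\,1/D\ge8$ and $\delta^2\le D^2$ give
\begin{align}
G_0&=\tfrac{14}3+\tfrac{13}6(u^2+v^2)+Q\Big\{\frac{64}3+\Sigma\Big[\frac{11}D-\frac{8\delta^2}{3D^2}\Big]\Big\}\nonumber\\
&\ge\tfrac{14}3+\tfrac{13}6(u^2+v^2)+\tfrac{37}6(1-u^2)(1-v^2)\ \ge\ \tfrac{41}6 .
\end{align}
The last step holds because the expression is linear in each of $u^2$ and $v^2$, with corner values $65/6$, $41/6$ and $9$. By Eq.~(\ref{amp}),
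\be
\frac{t_G}{t^2}=\frac{\av{\psi_f\psi_fK_0}\av{\psi_g\psi_gG_0}}{25\av{u\psi_f}^2\av{\psi_g}^2}\le-\frac4{25}\cdot\frac{41}6 ,
\ee
which is Eq.~(\ref{sign}).

The negative sign provides a mechanism for producing two different scalars. When the singlet $q\bar q$ state and the glueball mix, their diagonal amplitudes enter $A_{13}$ through the difference $1+3r-t_G$. In the scheme of Ref.~\cite{z08} this difference is $3r$, so it can be large only if $r$ is. In Eq.~(\ref{param}) the two amplitudes add.

The effect can be bounded for all mixing matrices at once. Let $\nu_\pm$ be the eigenvalues of the lower block of $M$. For $r\ge0$ and $t_G\le1$ they enclose the octet eigenvalue $1$. Subtracting $\frac12(\nu_++\nu_-)$ times the unit matrix leaves $A_{13}$ unchanged and gives a matrix of norm $\frac12(\nu_+-\nu_-)$. Therefore
\be\label{Xbound}
|A_{13}|\le\sqrt{3t^2+\tfrac14(1+3r-t_G)^2}\qquad\text{for every }U .
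\ee
Equality is reached when $f_0(1500)$ is the octet and the other two states are equal mixtures of the two eigenvectors. In that case $A_{12}=A_{23}=0$ and $A_{22}=1$.

\subsection{Comparison with the data}

For a direct comparison we keep the kinematic weight and the $f_0$ branching fractions of Ref.~\cite{z08}:
\be
\frac{BR(f_0^if_0^j)}{BR(K_0^{*0}\bar K_0^{*0})}=\frac{|A_{ij}|^2}{1+\delta_{ij}}\,\frac{\Omega(p_{ij})}{\Omega(p_{K_0^*})},\qquad \Omega(p)=p\,e^{-p^2/(2\,{\rm GeV}^2)} .
\ee
We use masses of $1.71$, $1.507$, $1.37$ and $1.414$ GeV for $f_0^{1,2,3}$ and $K_0^*$. The BES results~\cite{bes} then give, in units of $10^{-3}$, the value $4.83$ for $K_0^{*0}\bar K_0^{*0}$ and $17.8$ for $ij=13$. The limits for $ij=12$, $22$, $23$, $33$ are $1.05$, $2.75$, $31$ and $109$. For identical scalars we count both assignments of the $\pi\pi$ and $K\bar K$ pairs. Thus
\be\label{data}
|A_{13}|=2.0^{+0.6}_{-0.5},\quad|A_{12}|<0.52,\quad|A_{22}|<1.09,\quad|A_{23}|<2.6,\quad|A_{33}|<6.7 .
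\ee
The errors do not include those of the $f_0$ branching fractions.

These data do not require a large DOZI amplitude even within the original scheme. With $t=t_G=1$ and $r=0$, the extremal mixing above gives $|A_{13}|=\sqrt3$ and respects every limit.

With the calculated couplings, the data call for both a glueball coupling and mixing. For $\rho=0$, Eqs.~(\ref{rbound}) and (\ref{Xbound}) allow only $|A_{13}|<0.92$. Reaching $|A_{13}|\ge1.5$ needs the values $|\rho|\ge\rho_{\min}$ of Table~\ref{t2}.

From here on we take $\ell=0.8$, which corresponds roughly to evolution from 1 to 2 GeV. An unmixed glueball then gives at most $\max(\sqrt3|t|,3r/2)=\max(0.46|\rho|,0.21)$, and would need $|\rho|>3.2$.

The ratio $\rho$ can be estimated independently. Conservation of $T^{\mu\nu}$ gives
\be\label{trace}
\langle S|T^\mu_{\ \mu}|0\rangle=-3m_S^2(F_q+F_g).
\ee
For the quenched glueball, Ref.~\cite{meyer} finds this matrix element to have magnitude $11.6(1.1)\,r_0^{-3}$, with mass $3.96\,r_0^{-1}$. With $r_0^{-1}=0.41$ GeV, this gives $|F_g|=0.10$ GeV. For the nonet, $F_0=0.3\bar fB_1$ in the notation of Ref.~\cite{ccy}. Its ground-state scenario for $K_0^*(1430)$ has $\bar f=0.445$ GeV and $B_1=-0.57\pm0.13$ at 1 GeV, so $|F_0|=0.076$ GeV. Hence $|\rho|=1.3\pm0.4$.

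Let $g_i$ and $s_i$ be the glueball and singlet components of $f_0^i$. Equation~(\ref{M}) gives
\be
A_{ij}=\delta_{ij}+3r\,s_is_j+\sqrt3\,t\,(s_ig_j+g_is_j)+(t_G-1)g_ig_j .
\ee
Table~\ref{t3} evaluates this, for arbitrary $\rho$, with the four matrices quoted in Ref.~\cite{z08}. For those of Refs.~\cite{cz,gglf}, the limits on $A_{12}$ and $A_{22}$ force $|A_{13}|\le0.83$.

The matrix of Cheng, Chua and Liu~\cite{ccl}, in which $f_0(1710)$ is mostly glueball, satisfies all of Eq.~(\ref{data}) for $1.33\le\rho\le1.77$ or $-2.31\le\rho\le-1.95$. The first interval agrees with the estimate above. At $\rho=1.5$, with $r=0.14$ fixed by Eq.~(\ref{param}),
\be
A_{13}=1.71,\quad A_{12}=0.43,\quad A_{22}=0.93,\quad A_{23}=-0.25,\quad A_{33}=0.02 .
\ee
The same inputs give $A_{13}=0.73$ in $\chi_{c2}$ decay, because $|c_2|\ll|c_0|$. After removing phase space, the ratio of $f_0(1370)f_0(1710)$ to $K_0^*\bar K_0^*$ should therefore be about five times smaller for $\chi_{c2}$ than for $\chi_{c0}$. BESIII can test this prediction.

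These numerical conclusions are not controlled at the charm mass. The scalars are as heavy as the charm quark, and their higher Gegenbauer moments need not be small~\cite{ccy}. The colour-singlet amplitude also underestimates the absolute $\chi_{c0}\to\pi\pi$ rate, which Ref.~\cite{bks} attributes to a colour-octet term that we omit. We have used only ratios, but have not shown that such corrections cancel in them. The decays of $\chi_{b0,2}$ would be a cleaner test.

\subsection{The heavy-quark limit}

For a sufficiently heavy quark the mixing model can be dropped. Take distribution amplitudes with finitely many Gegenbauer terms. Under evolution every term tends to zero except the conserved one~\cite{erbl,dgp}. For $n_f$ light flavours it is shared as $F_f:F_g=3:16$. Equations~(\ref{form}) and (\ref{trace}) then give
\be\label{rank1}
{\cal M}_J(S_iS_j)\ \propto\ \frac{9n_f+96n_fb_J+256c_J}{(16+3n_f)^2}\,
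\frac{\langle S_i|T^\mu_{\ \mu}|0\rangle\langle S_j|T^\mu_{\ \mu}|0\rangle}{9m_i^2m_j^2}.
\ee
The numerator of the first factor is $43.50n_f-190.07$ for $J=0$ and $20.27n_f-11.95$ for $J=2$. It vanishes for no integer $n_f$.

The amplitude matrix thus has rank one for any number of scalars, and $\Gamma_{ij}^2=4\Gamma_{ii}\Gamma_{jj}$ for $i\ne j$. Non-singlet scalar pairs decouple in comparison. The OZI rule therefore fails completely for $SS$ in this limit, while it holds for $VV$ and $PP$. The approach is only logarithmic: a large $|r|$ needs far more evolution than charmonium or bottomonium provides.

\section{Summary}

We have calculated the DOZI and glueball couplings of $\chi_{c0,2}\to SS$ in leading-order collinear factorization. The three couplings $r$, $t$ and $t_G$, for both charmonium spins, follow from one evolution factor and one ratio of energy-momentum matrix elements.

In $\chi_{c0}$ decay, $r<0.28$ at lowest conformal spin. The glueball-pair amplitude is opposite in sign to the quark-pair amplitude, for all distribution amplitudes of fixed sign. The correlation between glueball mixing and OZI violation proposed in Ref.~\cite{z08} then takes a different form: mixing itself produces $f_0(1370)f_0(1710)$, up to the sharp bound (\ref{Xbound}), and no large DOZI amplitude is needed.

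Subject to the uncertainties of Section III\,C, the BES data favour the scheme with a glueball-rich $f_0(1710)$ among the four considered. A measurement of the same channels in $\chi_{c2}$ decay would test the mechanism.

\begin{table}[ht]
\begin{tabular}{|c|c|c|}
\hline
 & Symmetric colour & Antisymmetric colour\\\hline
$V$ & $(1+q_z,\ 1-q_z)$ & $(\yb/y-q_z,\ -\xb/x-q_z)$\\
$V'$ & $(1+q_z,\ -1+q_z)$ & $(-1-q_z,\ -1+q_z)$\\
$d_1,\ d_2$ & $1/x,\ \ 1/y$ & $-1/x,\ \ 1/y$\\\hline
$W$ & $(-1+q_z,\ -1-q_z)$ & $(y/\yb+q_z,\ -x/\xb+q_z)$\\
$W'$ & $(1-q_z,\ -1-q_z)$ & $(1-q_z,\ 1+q_z)$\\
$\bar d_1,\ \bar d_2$ & $1/\xb,\ \ 1/\yb$ & $1/\xb,\ \ -1/\yb$\\\hline
\end{tabular}
\caption{Two-gluon vertices of class (b), to first order in $\mathbf q$.}\label{t1}
\end{table}

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
 & \multicolumn{4}{c|}{$\chi_{c0}$} & \multicolumn{3}{c|}{$\chi_{c2}$}\\\cline{2-8}
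$\ell$ & $r$ & $t/\rho$ & $t_G/\rho^2$ & $\rho_{\min}$ & $r$ & $t/\rho$ & $t_G/\rho^2$\\\hline
1.0 & 0 & 0.359 & $-0.742$ & 1.40 & 0 & 0.117 & $-0.047$\\
0.8 & 0.140 & 0.268 & $-0.815$ & 1.28 & 0.063 & 0.169 & $-0.018$\\
0.6 & 0.256 & 0.125 & $-0.973$ & 1.11 & 0.188 & 0.274 & 0.056\\
0.5 & 0.280 & 0.002 & $-1.127$ & 1.02 & 0.306 & 0.376 & 0.137\\\hline
\end{tabular}
\caption{Couplings from Eq.~(\ref{param}). The entry $\rho_{\min}$ is the smallest $|\rho|$ for which some mixing matrix gives $|A_{13}|\ge1.5$.}\label{t2}
\end{table}

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|}
\hline
 & Ref.~\cite{cz} & Ref.~\cite{ccl} & Ref.~\cite{gglf}, I & Ref.~\cite{gglf}, II\\\hline
$g_i$ & $0.36,-0.84,0.40$ & $0.859,-0.128,-0.495$ & $-0.06,0.89,0.45$ & $-0.68,0.49,0.54$\\
$s_i$ & $0.610,-0.133,-0.783$ & $0.512,0.198,0.836$ & $0.364,-0.402,0.841$ & $0.142,0.016,0.771$\\\hline
$A_{13}$ & $-0.345,-0.018,-0.117$ & $0.605,0.216,0.347$ & $0.156,0.053,0.022$ & $0.413,-0.208,0.299$\\
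$A_{12}$ & $0.268,-0.260,0.246$ & $0.153,0.049,0.090$ & $-0.008,0.162,0.044$ & $0.334,0.027,0.272$\\
$A_{22}$ & $0.302,0.103,-0.575$ & $1.000,-0.024,-0.013$ & $0.276,-0.332,-0.646$ & $0.760,0.007,-0.196$\\\hline
allowed $\rho$ & $[-0.61,1.65]$ & $[-2.31,1.77]$ & $[-1.73,1.22]$ & $[-0.88,0.78]$\\
$\max|A_{13}|$ & 0.69 & 2.07 & 0.25 & 0.83\\\hline
\end{tabular}
\caption{Amplitudes for $\chi_{c0}\to f_0^if_0^j$ at $\ell=0.8$. Each $A_{ij}$ entry lists the coefficients of $1$, $\rho$ and $\rho^2$. The last two rows impose the limits on $A_{12}$ and $A_{22}$ in Eq.~(\ref{data}). The measured value is $|A_{13}|=2.0^{+0.6}_{-0.5}$.}\label{t3}
\end{table}

\end{document}
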